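# Primordial Black Holes Are Poor Vacuum Nurseries: A Lower Bound on the Decay Exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** It has been argued that a primordial black hole (PBH) evaporating inside its own hot spot destroys the electroweak vacuum with probability close to one. We prove a lower bound on the semiclassical suppression exponent $F$ for a quartic self-interaction of strength $\lambda$, out of equilibrium and without selecting a bounce. For a massless spherical field around a Schwarzschild black hole of any mass, immersed in a plasma at temperature $T$ and self-interacting out to a radius $R$, we obtain $2\lambda F\ge[0.82+(TR)^{3/2}]^{-2}$. In flat space we obtain a similar bound with no symmetry assumption. For the parameters that were used to exclude PBH fractions $\beta>7\times10^{-80}(M/\mathrm g)^{3/2}$, and $TR=0.1$, the exponent exceeds 214, so that exclusion does not follow.

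***Introduction. —*** A light PBH ends its life at temperatures well above the scale where the Higgs quartic coupling may turn negative. Euclidean calculations suggested that it would then seed vacuum decay with no exponential suppression [1,2].

These calculations assume equilibrium at the Hawking temperature $T_H$, whereas a real PBH sits in a hot spot with $T\sim10^{-4}T_H$ [3,4]. Hamaide, Heurtier, Hu and Cheek [5] proposed that the hot spot changes only the prefactor, leaving the exponent at its equilibrium value $I_{\rm b}[T_H]$. They concluded that essentially every PBH that shrinks to $M_\star=0.8\,$g nucleates a bubble, and derived the exclusion quoted above.

Other work points the opposite way. Kohri and Matsui estimated the rate stochastically [6]. Strumia observed that scale invariance makes $\lambda F$ a pure number, and argued from estimates that it does not vanish [7]. Shkerin and Sibiryakov constructed non-equilibrium bounces in two-dimensional models [8], later extended to heat baths [9] and injected particles [10]. Geller and Telem found that radiative losses suppress one thin-wall channel [11].

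The closest result is that of Gazizov, Gorbunov and Levkov [12]. They solved the spherical two-temperature problem numerically in four dimensions for a massive *cubic* potential, followed one branch of solutions, and extrapolated to small black holes. The exponent stayed finite, and they expected the same for the Higgs. However, evaluating one decay channel does not rule out a faster one.

In this *letter* we bound all channels of the spherical problem at once, for the massless quartic potential relevant to the Higgs:

$$F\ \ge\ \frac{1}{2\lambda\,\big[0.82+(TR)^{3/2}\big]^2}\,.\tag{1}$$

This holds for every horizon radius $r_s$, with no extrapolation. In the Unruh vacuum ($T=0$) it gives $F\ge0.74/\lambda$ for arbitrarily large $R$. To our knowledge, no lower bound had been proved for this problem.

***Decay Exponent Out of Equilibrium. —*** Consider a real scalar on a fixed background, initially in a Gaussian state of zero mean. We represent the state as a Fock vacuum $\Omega$, doubling the modes if it is mixed. The interaction is $\int d\mu\,c\lambda\phi^4/4$, where $d\mu$ is the spacetime volume element, $\lambda>0$, and $c$ is a real function of compact support with $|c|\le1$. The unstable case is $c=-1$. The support may be arbitrarily large, and the interaction may be switched on as early and as slowly as desired.

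Let $G_F=\langle{\rm T}\phi\phi\rangle$ and $G_>=\langle\phi\phi\rangle$ be the free propagators. For complex sources $J_\pm$ in the interaction region, define

$$Q=J_+G_FJ_++J_-G_F^*J_-+2J_-G_>J_+\,,\tag{2}$$

with integrations over $d\mu$ understood. Let $K$ be any constant such that

$$|Q|\le K\big(\|J_+\|_{4/3}^2+\|J_-\|_{4/3}^2\big)\,,\tag{3}$$

where $\|\cdot\|_p$ is the $L^p(d\mu)$ norm.

To define the interaction, divide its support into spatial cells and time steps of length $\epsilon$. Label the pieces chronologically by $j=1,\dots,m$. Let $w_j$ be their volumes and $\phi_j$ the cell averages of the free field at those times. The interaction-picture evolution is the unitary operator

$$U=e^{-iV_m}\cdots e^{-iV_1},\qquad V_j=\tfrac14\lambda c_jw_j\phi_j^4\,.\tag{4}$$

The discrete form of $Q$ is Eq. (2) on step functions, except that the propagators are sampled in time rather than averaged. Cell-averaged propagators are continuous in time, so Eq. (3) holds with $K+o(1)$ as $\epsilon\to0$. We leave this correction implicit.

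The semiclassical exponent in $P\sim e^{-F}$ is the $1/\lambda$ term of $-\ln P$, with $\lambda\to0$ taken before the regulator is removed. Accordingly, in this section $\lesssim$ allows a regulator-dependent constant and a fixed power of $1/\lambda$ or of the perturbative order.

We shall prove that some vector $\chi$, containing at most $1/(\lambda K^2)$ quanta above $\Omega$, satisfies

$$\|U\Omega-\chi\|^2\lesssim e^{-1/(2\lambda K^2)}\,.\tag{5}$$

We shall also prove that any smeared field $\Phi$, with standard deviation $\Delta$ in $\Omega$, obeys in the evolved state

$${\rm Prob}\Big(|\Phi|\ge\frac{7\Delta}{K\sqrt\lambda}\Big)\lesssim e^{-1/(2\lambda K^2)}\,.\tag{6}$$

Decay means that the field runs away, so it crosses this threshold in some cell at some step. Summing over cells and steps affects only the prefactor. Therefore

$$F\ge\frac1{2\lambda K^2}\,.\tag{7}$$

The proof truncates the Dyson series near its smallest term, as in Ref. [13]. It controls that term by a real-time version of the known link between large orders and Sobolev constants [14].

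Regard the $j$th factor in Eq. (4) as evolution under $V(\tau)=V_j$ during $j-1<\tau\le j$. Set $\psi_0=\Omega$ and $\psi_n(\tau)=-i\int_0^\tau V\psi_{n-1}$. Wick's theorem gives

$$\|\psi_n\|^2=\frac{(\lambda/4)^{2n}}{(n!)^2}\,\big\langle A_-^nA_+^n\big\rangle,\qquad A_\pm=\sum_jc_jw_j\phi_{j\pm}^4\,.\tag{8}$$

Contractions use the symmetric $2m\times2m$ matrix $G$ of Eq. (2). Stopping at $\tau<m$ only reduces some $|c_j|$, so the estimates below are uniform in $\tau$.

Introduce independent standard real Gaussian vectors $\xi_\pm\in\mathbb R^m$ (Hubbard–Stratonovich fields), and put $B_\pm=\sum_j\xi_{j\pm}\sqrt{c_jw_j}\,\phi_{j\pm}^2$. Then $\mathbb E_\xi B_\pm^{2n}=(2n-1)!!\,A_\pm^n$. As a power series in $z_\pm$,

$$\big\langle e^{(z_+B_++z_-B_-)/2}\big\rangle=\det\big(1-D^{1/2}GD^{1/2}\big)^{-1/2},\tag{9}$$

where $D$ is diagonal with entries $z_\pm\xi_{j\pm}\sqrt{c_jw_j}$.

For a vector $v=(v_+,v_-)$, the number $v^{\sf T}D^{1/2}GD^{1/2}v$ is $Q$ evaluated on $J_{j\pm}=(D^{1/2}v)_{j\pm}/w_j$. Hölder's inequality gives $\|J_\pm\|_{4/3}^2\le|z_\pm||\xi_\pm||v_\pm|^2$. By polarization, the norm of a complex symmetric matrix is the largest modulus of its quadratic form on unit vectors. Hence

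$$\|D^{1/2}GD^{1/2}\|\le1-\delta\qquad\text{whenever}\qquad|z_\pm|\le\frac{1-\delta}{K|\xi_\pm|}\,.$$

On this polydisc, Eq. (9) is analytic and bounded by $\delta^{-m}$. Cauchy's estimate yields

$$\big|\langle B_+^{2n}B_-^{2n}\rangle\big|\le\delta^{-m}\,[(2n)!]^2\Big(\frac{2K}{1-\delta}\Big)^{4n}|\xi_+|^{2n}|\xi_-|^{2n}.$$

Choose $\delta=1/(4n+1)$, so that $(1-\delta)^{-4n}\le e$. The ratio $\mathbb E|\xi|^{2n}/(2n-1)!!=\prod_{k=0}^{n-1}(m+2k)/(1+2k)$ grows only as a power of $n$. Thus

$$\|\psi_n\|\lesssim(\lambda K^2)^n\frac{(2n)!}{n!}\le(4\lambda K^2)^n\,n!\,.\tag{10}$$

Now take $n=\lfloor1/(4\lambda K^2)\rfloor$, for which $\|\psi_n\|\lesssim e^{-n}$, and let $\chi=\sum_{k\le n}\psi_k$. This vector has at most $4n$ quanta and obeys $i\partial_\tau\chi=V\chi-V\psi_n$. Unitarity then gives

$$\|U\Omega-\chi\|\le\int d\tau\,\|V\psi_n\|\lesssim e^{-n},$$

because $V$ has norm $O(n^2)$ on such vectors. This is Eq. (5).

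Finally, $\Phi=\Delta(b+b^\dagger)$ for a normalized mode $b$, so $\|\Phi^n\chi\|\le(2\Delta\sqrt{5n})^n\|\chi\|$. By Markov's inequality, the part of $\chi$ with $|\Phi|\ge2e\Delta\sqrt{5n}$ has norm at most $e^{-n}\|\chi\|$. Since $e\sqrt5<7$, Eq. (6) follows.

For an $O(N)$ multiplet, the determinant in Eq. (9) appears to the power $-N/2$ and the exponent is unchanged. The bound therefore covers all four components of the Higgs doublet.

***Fluctuations Around PBHs. —*** We set $r_s=1$, so that $T_H=1/4\pi$. As in Refs. [5,12], we consider spherical fields, $\phi=\psi/(\sqrt{4\pi}\,r)$. With $x=r+\ln(r-1)$ and $\rho=1/r$, the free equation and the measure multiplying $\psi^4$ are

$$\Big(\partial_t^2-\partial_x^2+\frac{r-1}{r^4}\Big)\psi=0,\qquad d\mu=\frac{dt\,d\rho}{4\pi}\,.\tag{11}$$

We also write $y=-\ln(1-1/r)$ and $g=ry$. Both decrease with $r$, and $g\to1$ at infinity.

Let $e_L$ and $e_R$ be the solutions of frequency $\omega$ that tend to $e^{-i\omega x}$ at the horizon and to $e^{i\omega x}$ at infinity, respectively. Their Wronskian is $\mathcal W=e_L'e_R-e_Le_R'$. At $\omega=0$ one has $e_L=r$, $e_R=g$ and $\mathcal W=1$. The retarded Green function satisfies

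$$\mathcal G_\omega(x,x')=\frac{e_L(x_<)\,e_R(x_>)}{\mathcal W},\qquad{\rm Im}\,\mathcal G_\omega=\frac{\omega}{|\mathcal W|^2}\sum_{I=L,R}e_I(x)\,\bar e_I(x')\,.\tag{12}$$

Hawking quanta thermalize far outside the horizon [4]. Closer in, there are two free streams, one leaving the horizon at $T_H$ and one arriving from the hot spot at $T$. This is the state used in Refs. [9,12]. In frequency space,

$$G_F=-i\,\mathcal G_{|\omega|}+\mathcal N_\omega,\qquad G_>=2\theta(\omega)\,{\rm Im}\,\mathcal G_\omega+\mathcal N_\omega\,,\tag{13}$$

$$\mathcal N_\omega=\frac{2|\omega|}{|\mathcal W|^2}\big[n_H\,e_R(x)\bar e_R(x')+n_T\,e_L(x)\bar e_L(x')\big],\tag{14}$$

where $n_H$ and $n_T$ are the Bose factors at energy $|\omega|$.

We need two standard properties of one-dimensional scattering [15]. First, $e^{i\omega x}e_L$ and $e^{-i\omega x}e_R$ solve Volterra equations whose kernel is $(e^{2i\omega|x-x'|}-1)/(2i\omega)$ times the potential. The potential is positive, so the modulus of the kernel is largest at $\omega=0$. Iteration gives

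$$|e_L|\le r,\qquad|e_R|\le g\,.\tag{15}$$

Second, the spectral representation gives $\int_{\mathbb R}d\omega\,{\rm Im}\,\mathcal G_\omega(x,x)/(\pi\omega)=\mathcal G_0(x,x)=r^2y$. With Eq. (12), this implies

$$\int_{\mathbb R}\frac{d\omega}{2\pi}\,\frac{|e_L(x)|^2}{|\mathcal W|^2}\le\frac{r^2y}{2}\,.\tag{16}$$

The physical mechanism is already visible. In Eq. (14), the growing solution $e_L$ carries only the plasma temperature. The Hawking temperature accompanies $e_R$, which stays bounded at large distances.

***Greybody Factor. —*** The transmission probability is $4\omega^2/|\mathcal W|^2$. We now show that

$$|\mathcal W|^2\ge\max\{0.31,\ 4\omega^2\}\,.\tag{17}$$

Take $\omega>0$ and write $e_L\to\mathsf Ae^{-i\omega x}+\mathsf Be^{i\omega x}$ at infinity. Then $|\mathsf A|^2-|\mathsf B|^2=1$ and $|\mathcal W|=2\omega|\mathsf A|$. Setting $d=\omega(|\mathsf A|+|\mathsf B|)$ gives $|\mathcal W|=d+\omega^2/d\ge2\omega$. It remains to treat $\omega^2\le0.0775$ with $d^2<0.31$.

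The function $\varphi=e_L/r$ obeys $\varphi_{yy}+\omega^2r^4\varphi=0$ and $|\varphi|\le1$. Let $y_1=\ln(3/2)$, which corresponds to $r=3$. After multiplication by a constant phase,

$$\varphi(y)=e^{i\omega(y-y_1)}-\omega\int_y^\infty dy'\,\sin[\omega(y'-y)]\,(r'^4-1)\,\varphi(y')\,.\tag{18}$$

Using $|dy|=dr/[r(r-1)]$, one finds

$$\int_{y_1}^\infty(r^4-1)\,dy=\tfrac{44}3+\ln3<15.77,$$

$$\int_{y_1}^\infty(y-y_1)(r^4-1)\,dy=3+\tfrac{11}6\ln3+{\rm Li}_2(\tfrac23)<5.85\,.$$

At $y_1$, the real solution $u={\rm Re}\,\varphi$ therefore satisfies $u\ge1-5.85\,\omega^2$ and $u-yu_y\ge1-12.25\,\omega^2$. Both lower bounds are positive in our range.

As a function of $z=1/y$, the quantity $f=u/y$ obeys $f_{zz}+\omega^2g^4f=0$, with $f_z=u-yu_y$. Because $g$ decreases with $z$, the combination $\omega^2f^2+f_z^2/g^4$ is nondecreasing. Its limit at infinity is at most $d^2$. At $y_1$ we have $z^2>6.08$ and $g^{-4}>0.456$, so

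$$d^2\ge6.08\,\omega^2(1-5.85\,\omega^2)^2+0.456\,(1-12.25\,\omega^2)^2.\tag{19}$$

Adding $2\omega^2+\omega^4/d^2\ge2\omega^2+3\omega^4$ gives $|\mathcal W|^2\ge0.456-3.1\,\omega^2+208\,\omega^6$. This polynomial has its minimum at $\omega^4=3.1/624$, where it exceeds $0.310$. Eq. (17) follows.

***Propagator Norm and Nucleation Rate. —*** We can now bound $K$. In this section, norms in frequency use $d\omega/2\pi$, and spatial norms and inner products use $d\rho$.

Eq. (17) gives $\|1/\mathcal W\|_2^2\le1/(\pi\sqrt{0.31})<0.572$. Combining this with Eqs. (15) and (16),

$$\|\mathcal G_\omega(x,x')\|_2\le\kappa(x,x')\equiv g(x)g(x')\,\frac{\sqrt{\min\{0.572,\ y_>/2\}}}{y_>}\,,\tag{20}$$

where $y_>$ is the larger value of $y$ at the two points. The last factor decreases with $y_>$, so it is the minimum of its values at the two points. Hence $\kappa$ is a positive semidefinite kernel.

The retarded function is real and vanishes for $t<0$, so ${\rm Re}\,\mathcal G$ and ${\rm Im}\,\mathcal G$ have equal $L^2$ norms. On the half-line $\omega>0$, this gives $\|\mathcal G\|_2\le\kappa/\sqrt2$ and $\|2\,{\rm Im}\,\mathcal G\|_2\le\kappa$.

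Let $h_\pm(\rho)$ be the $L^4$ norm of the time Fourier transform of $J_\pm$. The sharp Hausdorff–Young inequality [16] states that

$$h_\pm(\rho)^2\le\frac2{3^{3/4}}\Big(\int dt\,|J_\pm(t,\rho)|^{4/3}\Big)^{3/2}.\tag{21}$$

Split $h_\pm^4=a_\pm^4+b_\pm^4$ into the two signs of frequency, with $a_\pm$ denoting the halves coupled by the vacuum part of $G_>$. By Hölder's inequality in $\omega$ and the positivity of $\kappa$, the terms of $(4\pi)^2Q$ without $\mathcal N$ are bounded by

$$\sqrt2\sum_\pm\langle a_\pm,\kappa b_\pm\rangle+2\langle a_-,\kappa a_+\rangle\le\sum_\pm\Big[\tfrac32\langle a_\pm,\kappa a_\pm\rangle+\langle b_\pm,\kappa b_\pm\rangle\Big]\le\frac{\sqrt{13}}2\sum_\pm\langle h_\pm,\kappa h_\pm\rangle.$$

The last step uses $\frac32aa'+bb'\le\frac{\sqrt{13}}2hh'$ at each pair of points, which is Cauchy–Schwarz applied twice.

The remaining term is $(J_++J_-)\,\mathcal N\,(J_++J_-)$. A Bose factor at temperature $T$ has

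$$\|2\omega n_T\|_2^2=\frac8\pi\,[\zeta(2)-\zeta(3)]\,T^3<(1.062)^2\,T^3.$$

Put $\eta(T)=1.062\,T^{3/2}/0.31$. By Eqs. (15) and (17), this term contributes at most $2\sum_\pm[\eta(T_H)\langle g,h_\pm\rangle^2+\eta(T)\langle r,h_\pm\rangle^2]$. Altogether,

$$(4\pi)^2|Q|\le\sum_\pm\Big[\langle h_\pm,\mathcal Kh_\pm\rangle+2\eta(T)\langle r,h_\pm\rangle^2\Big],\tag{22}$$

where $\mathcal K=g(x)g(x')\,s(y_>)$ and

$$s(y)=\min\Big\{\frac{1.275}{\sqrt y},\ \frac{1.364}y\Big\}+0.154\,.\tag{23}$$

To estimate $\mathcal K$, write $g^4d\rho=p(y)\,dy$, with $p=y^4e^{-y}/(1-e^{-y})^4$, and let $\mathcal P(y)=\int_0^yp$. We claim that

$$s(y)^2\,\mathcal P(y)\le C\equiv3.65\,.\tag{24}$$

This is an elementary inequality in one variable, which we check on three intervals.

1. For $y\le1.144$, the bounds $(\ln p)'\ge1-y/3$ and $(\ln p)''\ge-1/3$ show that $p$ is increasing and convex. The trapezoidal rule, with $p(0)=1$, $p(0.572)<1.679$ and $p(1.144)<2.531$, gives $\mathcal P(1.144)<1.971$. Since $(1.275+0.154\sqrt y)^2\,\mathcal P/y$ increases, $s^2\mathcal P<3.58$.
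2. The maximum of $(p-1)/y$ is $1.437$, near $y=2.02$. Thus $\mathcal P\le y+0.72y^2-0.11$ for $1.144\le y\le3$. The product of this bound with $(1.364/y+0.154)^2$ is largest at the left endpoint, where it is below $3.59$.
3. The maximum of $p$ is $5.127$, near $y=3.59$, and $\mathcal P(\infty)=4[\zeta(2)+3\zeta(3)+2\zeta(4)]<29.67$. Thus $\mathcal P\le\min\{5.13y-6.02,\ 29.67\}$ for $y\ge3$. The corresponding product is largest where the two bounds meet, at $y\approx6.96$, and is below $3.64$.

For $h\ge0$, define $H(\sigma)=\int_{s>\sigma}gh\,d\rho$ and $\Psi(\sigma)=\int_0^\sigma H$. Then

$$\langle h,\mathcal Kh\rangle=\int_0^\infty H^2d\sigma=\int gh\,\Psi(s)\,d\rho\le\|h\|_{4/3}\Big(\int\Psi(s)^4g^4d\rho\Big)^{1/4}.$$

Eq. (24) says that $\int_{s>\sigma}g^4d\rho\le C/\sigma^2$. Therefore

$$\int\Psi(s)^4g^4d\rho\le C\int_0^\infty\frac{(\Psi^4)'}{\sigma^2}\,d\sigma=2C\int_0^\infty\frac{\Psi^4}{\sigma^3}\,d\sigma\le3C\Big(\int_0^\infty H^2d\sigma\Big)^2.$$

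The last step is Bliss's inequality, $\int\Psi^4/\sigma^3\le\frac32(\int\Psi'^2)^2$ for $\Psi(0)=0$ [17]. It follows that $\langle h,\mathcal Kh\rangle\le\sqrt{3C}\,\|h\|_{4/3}^2$.

For sources confined to $r<R$, Hölder's inequality gives $\langle r,h\rangle^2\le\sqrt{R^3/3}\,\|h\|_{4/3}^2$. We insert both estimates into Eq. (22), use Eq. (21), and restore the factor $4\pi$ in the measure. Eq. (3) then holds with

$$K=\frac{2}{3^{3/4}\sqrt{4\pi}}\Big[\sqrt{3C}+2\eta(T)\sqrt{R^3/3}\,\Big]\le0.82+(TR)^{3/2}.\tag{25}$$

Together with Eq. (7), this proves Eq. (1). The result depends neither on the black hole mass nor on how long the interaction has acted.

***Beyond Spherical Symmetry. —*** In flat space, which describes the hot spot away from the horizon, we can keep all multipoles. Take a plasma at temperature $T$, together with Gaussian radiation whose one-particle occupation operator lies between $0$ and $\bar n$. The energies, directions and spatial distribution of this radiation are arbitrary. For an interaction acting in a ball of radius $R$, we claim that

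$$K\le0.561+0.8\,\bar n+0.31\,(TR)^{3/2}.\tag{26}$$

The vacuum part of $K$ is at most $K_F+K_>$, the sum of the $L^{4/3}\to L^4$ norms of the two propagators. Foschi's sharp inequality [18],

$$\|e^{-it|\nabla|}f\|_{L^4(\mathbb R^{4})}\le(2\pi)^{-1/4}\,\big\||\nabla|^{1/2}f\big\|_{L^2(\mathbb R^3)}\,,$$

gives $K_>\le(8\pi)^{-1/2}<0.1995$.

For $K_F$ we use Strichartz's method of complex powers [19]. The kernels $k_z=(2-z)(\mathbf x^2-t^2+i0)^{-z}$ satisfy $k_1=4\pi^2G_F$, and their Fourier transforms are

$$-i\pi^2\,2^{4-2z}\,\frac{\Gamma(3-z)}{\Gamma(z)}\,(\mathbf p^2-p_0^2-i0)^{z-2}.$$

Let $q_+=\max\{q,0\}$. For $z=iq$, convolution with $k_z$ maps $L^1\to L^\infty$ with norm $M_0\le\sqrt{4+q^2}\,e^{\pi q_+}$. For $z=2+iq$, it maps $L^2\to L^2$ with norm $M_2\le\pi^2e^{\pi q_+}/\sqrt{1+q^2}$. Stein's interpolation theorem [20] bounds the norm at $z=1$ by the Poisson average

$$\ln(4\pi^2K_F)\le\int_{\mathbb R}\frac{\ln(M_0M_2)\,dq}{4\cosh(\pi q/2)}\le\frac12\ln(2\pi^2)+\frac{4\mathsf C}\pi\,,\tag{27}$$

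where $\mathsf C=0.91596\ldots$ is Catalan's constant. Hence $K_F<0.3613$.

By Cauchy–Schwarz in the one-particle space, the radiation adds at most $2\bar nK_>\|J_++J_-\|_{4/3}^2$ to $|Q|$, and so at most $4\bar nK_>$ to $K$. The plasma kernel is $2n_T\sin(|\omega|\ell)/(4\pi\ell)$ at separation $\ell$, whose modulus is at most $2|\omega|n_T/4\pi$. The argument used for $\mathcal N$ above then adds

$$2\cdot\frac2{3^{3/4}}\cdot\frac{1.062\,T^{3/2}}{4\pi}\Big(\frac{4\pi R^3}3\Big)^{1/2}<0.31\,(TR)^{3/2}.$$

This proves Eq. (26). For orientation, Eq. (17) limits the occupation of escaping s-wave Hawking quanta to $0.053$. Taking $\bar n=0.06$ and $TR=0.1$ gives $F\ge1.3/\lambda$ for bubbles of any shape.

Eq. (26) also controls collisions of a few very energetic quanta. The regulated problem involves finitely many modes. On those modes, any density matrix with at most $\nu/\lambda$ quanta is bounded, up to a $\lambda$-independent factor, by $(1+1/\bar n)^{\nu/\lambda}$ times the Gaussian state with occupation $\bar n$. Hence

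$$\lambda F\ge\frac1{2\,(0.561+0.8\,\bar n)^2}-\nu\ln(1+1/\bar n)\,.\tag{28}$$

Sending $\nu\to0$, which is the few-particle prescription of Ref. [21], and then $\bar n\to0$ gives $F\ge1.58/\lambda$ at all energies. Earlier results on this question include numerical ones for the massive four-dimensional theory over a finite energy range [22], and for a two-dimensional model [23].

***Case of the Electroweak Vacuum. —*** The fit to the running coupling in Ref. [5] never falls below $-3.21\times10^{-3}$. We therefore take a constant negative coupling with $\lambda=3.21\times10^{-3}$. At $M_\star$, one has $T_H\approx1.3\times10^{13}\,$GeV and $T\approx2\times10^9\,$GeV. We choose $TR=0.1$, which means $R\approx8.3\times10^3\,r_s$. The plasma mass is small compared with $1/R$, and we neglect it.

The prescription of Ref. [5] can be tested within this same model. Its exponent is the loss of horizon entropy. For small backreaction this is $I_{\rm b}[T_H]=E_{\rm b}/T_H$, with $E_{\rm b}$ the height of the static energy barrier [7].

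Consider the profile equal to $1$ for $r<R$ and to $y(r)/y(R)$ outside. In units $r_s=1$, it has $\int|\nabla\phi|^2=4\pi/y(R)\le4\pi(R-\frac12)$ and $\int_{r<R}\phi^4=4\pi(R^3-1)/3$. Maximizing the energy over its amplitude gives $E_{\rm b}\le3\pi/(\lambda R)$ for $R\ge2$. Thus

$$I_{\rm b}[T_H]\le\frac{12\pi^2}\lambda\,\frac{r_s}R\,.\tag{29}$$

For the parameters above, Eqs. (29) and (1) give

$$I_{\rm b}[T_H]<4.5,\qquad F>214\,.\tag{30}$$

The prescription thus predicts an almost unsuppressed decay here, as it did in Ref. [5], while the actual exponent is more than forty times larger. At fixed $TR$, the ratio grows without limit as $T/T_H\to0$. Hence $I_{\rm b}[T_H]$ is not in general the decay exponent in a colder plasma, and no change of prefactor can make it so.

***PBH Bounds and Discussion. —*** Let $P$ be the decay probability per PBH of initial mass $M\ge M_\star$. With the counting of Ref. [5], survival of our Hubble patch requires

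$$\beta\lesssim\frac{5\times10^{-80}}P\Big(\frac M{M_\star}\Big)^{3/2}.\tag{31}$$

The published exclusion sets $P\approx1$ on the basis of the stage $M\simeq M_\star$.

Our proof does not determine the prefactor, so the following numbers are estimates. We allow one attempt per horizon-crossing time, which is more generous than the prefactor of Ref. [5]. This gives about $5\times10^{10}$ attempts during that stage, and Eq. (30) then gives $P\lesssim10^{-82}$. Eq. (31) excludes no $\beta\le1$. The margin in this last statement is only two to three orders of magnitude, but the departure from $P\approx1$ is about eighty. For a stronger instability, $\lambda=0.01$, the same estimate gives $F>68$ and $P\lesssim10^{-18}$.

The result has three limitations.

1. Like a bounce action, $F$ is the leading term at weak coupling, here on a fixed background. Running, gauge and Yukawa loops, and the Planckian end of evaporation lie outside the proof. Replacing the running coupling by its most negative value is a modelling choice.
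2. Eq. (1) weakens for $TR\gg1$. Bubbles that large belong to ordinary thermal nucleation, where the plasma mass is essential.
3. We have removed spherical symmetry only in flat space. Aspherical bubbles can dominate near a horizon in equilibrium [24], and we have not bounded them. Eq. (7) reduces that question to the linear problem of estimating $K$ on Schwarzschild with all multipoles included.

Our constants are also not sharp: in empty flat space we obtain $1.58/\lambda$, against the known $8\pi^2/(3\lambda)$. They are nevertheless enough to show that, for spherical fields, the exponential suppression of the quartic instability survives at every Hawking temperature, with or without a hot spot.
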